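# Volumes of plurisubharmonic sublevel sets via a Gram determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Åhag–Cegrell–Kołodziej–Phạm–Zeriahi estimate for the volume of the sublevel sets of a plurisubharmonic function in terms of its Monge–Ampère mass. We bound the Gram determinant of the monomials on the sublevel set from above by the sub-mean value inequality, and from below by Jensen's inequality. The argument gives the sharp form of the estimate, without a polynomial factor.

## 1. Introduction

Write $V$ for Lebesgue measure on $\mathbb C^n$ and $\mathbb D^n$ for the unit polydisc. Integrals of functions are taken with respect to Lebesgue measure unless another measure is shown. We use $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$, so that for smooth $u$,
$$(dd^cu)^n=n!\,(2/\pi)^n\det(u_{i\bar j})\,dV .$$

Let $\Omega\subset\mathbb C^n$ be a bounded hyperconvex domain of diameter $\delta_\Omega$. Cegrell's class $\mathcal E_0(\Omega)$ consists of the bounded plurisubharmonic (psh) functions with boundary limit $0$ and finite Monge–Ampère mass. The class $\mathcal F(\Omega)$ consists of the psh limits of decreasing sequences in $\mathcal E_0(\Omega)$ with uniformly bounded masses.

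**Theorem 1.** *There is a constant $C_n$, depending only on $n$, with the following property. If $\varphi\in\mathcal F(\Omega)$, $\mu>0$ and $\int_\Omega(dd^c\varphi)^n\le\mu^n$, then for every $s>0$,*
$$V(\{\varphi\le -s\})\le C_n\,\delta_\Omega^{2n}\,e^{-2ns/\mu}.$$

The main theorem of Åhag, Cegrell, Kołodziej, Phạm and Zeriahi [1, Theorem A] is this inequality with the extra factor $(1+s/\mu)^{n-1}$ on the right. Theorem 1 therefore contains it in full. The function $\log|z|$ on the unit ball shows that the rate $e^{-2ns/\mu}$ is optimal.

### Previous proofs

- Demailly [9] deduced exponential integrability for masses below $n^n$ from an algebraic inequality of Corti and of de Fernex, Ein and Mustaţă [8]. He asked for an analytic proof.

- The proof in [1] is an induction on the dimension. It rests on a theorem about the energies of the slices of a function in $\mathcal F$, proved using Monge–Ampère boundary measures and the finite energy class $\mathcal E_1$. It also uses a subextension theorem, Kołodziej's solution of the Dirichlet problem, relative extremal functions, and the capacity inequalities of Pólya and Alexander–Taylor.

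- Berman and Berndtsson [5] improved the resulting integrability estimate. Their proof is again an induction on the dimension. It passes between Brezis–Merle and Moser–Trudinger inequalities by means of a thermodynamical formalism.

- Deng, Wang, Wang and Zhou [10, Corollary 1.4] recently removed the polynomial factor, with an explicit constant. This is the best known result. They start from the inequality of [5] and solve a Monge–Ampère mean field equation variationally. They then prove that its solutions on the ball are smooth and radial. Radial symmetry of smooth solutions was also proved by Chen and Ma [7].

### What is new

The new contribution is the proof, which uses none of the results just listed. It involves no capacities or envelopes, no Monge–Ampère equations, no slicing of Monge–Ampère measures and no integration by parts. For smooth functions it is self-contained and needs only calculus, linear algebra and the sub-mean value inequality. Pluripotential theory enters only in the final approximation, through the continuity properties that come with the definition of $(dd^c\varphi)^n$ for nonsmooth $\varphi$. We do not try to match the constant of [10].

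Let $K\subset\mathbb C^n$ be a nonempty bounded open set. Consider the Gram matrix of the monomials of degree at most $\ell$,
$$G_\ell=\Big(\int_K z^\alpha\,\overline{z^\beta}\Big)_{|\alpha|,|\beta|\le \ell},\qquad\text{of size } N=\binom{n+\ell}{n},$$
and put
$$\Lambda(K)=\limsup_{\ell\to\infty}\ \frac{n+1}{\ell N}\,\log\det G_\ell .$$
Theorem 1 follows from two estimates for this number.

**Proposition 2.** *Let $u$ be a smooth psh function on an open set $D\subset\mathbb D^n$. Suppose that $L=\{u\le0\}$ is compact and that $\int_L(dd^cu)^n<1$. If $t>0$ and $K=\{u<-t\}$ is nonempty, then $\Lambda(K)\le-2nt$.*

**Proposition 3.** *Every nonempty bounded open set $K\subset\mathbb C^n$ satisfies $V(K)\le C_n\,e^{\Lambda(K)}$.*

### Sources of the ideas

The number $e^{\Lambda(K)/(2n)}$ is an $L^2$ version of the transfinite diameter, so Proposition 3 is an analogue in $\mathbb C^n$ of Pólya's area inequality. Factoring the determinant by means of monic polynomials follows Zakharyuta [11]. Replacing polynomials by their leading monomials is the analytic counterpart of the degeneration to monomial ideals in [8].

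Step 1 of Section 2 is the standard argument for the local holomorphic Morse inequality; see Berman [4]. The eigenvalue decay rate in Step 2 is known from the work of Zakharyuta, Nivoche and Bandtlow–Nivoche on Kolmogorov widths; see [2]. We prove directly everything we need from these sources.

## 2. The upper bound: proof of Proposition 2

**Step 1: a weighted sub-mean value inequality.** For $x\in L$ and $\varepsilon>0$, consider the positive definite Hermitian form
$$H_x(h)=\sum_{i,j}u_{i\bar j}(x)h_i\bar h_j+\varepsilon|h|^2 .$$
By the mass hypothesis, we can fix $\varepsilon>0$ and $\gamma<1$ such that
$$n!\,(2/\pi)^n\int_L\det H_x\,dV(x)<\gamma .$$
By Taylor's formula and the compactness of $L$, there is $r>0$ such that, for $x\in L$ and $|h|<r$, we have $x+h\in D$ and
$$u(x+h)\le u(x)+\operatorname{Re}q_x(h)+H_x(h).$$
Here $q_x$ is a holomorphic polynomial with $q_x(0)=0$.

For real $k>0$ define
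$$b_k(x)=\Big(\int_{|h|<r}e^{-2kH_x(h)}\,dV(h)\Big)^{-1}.$$
For every holomorphic polynomial $f$ and every $x\in L$,
$$\int_D|f|^2e^{-2ku}\ \ge\ e^{-2ku(x)}\int_{|h|<r}\big|f(x+h)e^{-kq_x(h)}\big|^2e^{-2kH_x(h)}\,dV(h)\ \ge\ \frac{|f(x)|^2e^{-2ku(x)}}{b_k(x)}. \tag{1}$$
The second inequality is the sub-mean value inequality on the circles $\{\zeta h:|\zeta|=1\}$, on each of which $H_x$ is constant.

Rescaling $h$ gives
$$k^{-n}b_k(x)=\Big(\int_{|h|<r\sqrt k}e^{-2H_x(h)}\,dV(h)\Big)^{-1}.$$
These continuous functions of $x\in L$ decrease to $(2/\pi)^n\det H_x$ as $k\to\infty$. Hence there is $k_0$ such that
$$\int_L b_k\le\gamma\,\frac{k^n}{n!}\qquad\text{for all }k\ge k_0. \tag{2}$$

**Step 2: the eigenvalues of $G_\ell$.** For a polynomial $f=\sum c_\alpha z^\alpha$, put $\|f\|^2=\sum|c_\alpha|^2$. The monomials are orthogonal on $\mathbb D^n$, so
$$\int_D|f|^2\le\int_{\mathbb D^n}|f|^2\le\pi^n\|f\|^2.$$
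In particular, the eigenvalues $\lambda_1\ge\dots\ge\lambda_N>0$ of $G_\ell$ are at most $\pi^n$.

Fix $j\le N$, set $k=(n!\,j)^{1/n}$, and suppose that $k\ge k_0$. By the spectral theorem, there is a $j$-dimensional space of polynomials on which
$$\int_K|f|^2\ge\lambda_j\|f\|^2.$$
Choose a basis $f_1,\dots,f_j$ of this space that is orthonormal in $L^2(D,e^{-2ku}dV)$. For $x\in L$, inequality (1) applied to $f=\sum_i\overline{f_i(x)}f_i$ gives
$$\sum_i|f_i(x)|^2e^{-2ku(x)}\le b_k(x).$$
By (2), it follows that $\sum_i\int_L|f_i|^2e^{-2ku}\le\gamma j$. So one of the basis elements, call it $f$, satisfies $\int_L|f|^2e^{-2ku}\le\gamma$. Since $u>0$ on $D\setminus L$ and $u<-t$ on $K$,
$$1-\gamma\ \le\ \int_{D\setminus L}|f|^2e^{-2ku}\ \le\ \pi^n\|f\|^2\ \le\ \frac{\pi^n}{\lambda_j}\int_K|f|^2\ \le\ \frac{\pi^n}{\lambda_j}\,e^{-2kt}.$$

When $k<k_0$ we use $\lambda_j\le\pi^n$ instead. In both cases,
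$$\log\lambda_j\le A-2t\,(n!\,j)^{1/n}, \tag{3}$$
with a constant $A$ independent of $j$ and $\ell$.

Since $n!\,N=(\ell+1)\cdots(\ell+n)\ge\ell^n$, we have
$$\sum_{j=1}^N(n!\,j)^{1/n}\ge\int_0^N(n!\,x)^{1/n}dx=\frac{n}{n+1}\,N\,(n!\,N)^{1/n}\ge\frac{n}{n+1}\,\ell N .$$
Summing (3) over $j$ therefore gives
$$\frac{n+1}{\ell N}\log\det G_\ell\le\frac{(n+1)A}{\ell}-2nt .$$
Letting $\ell\to\infty$ proves the proposition. ∎

## 3. The lower bound: proof of Proposition 3

**Step 1: replacing a polynomial by its leading monomial.** Let $E\subset\mathbb C$ be a bounded open set of area $\pi r^2>0$, and let $a\in\mathbb C$. The function $\log|\zeta-a|^2$ increases with $|\zeta-a|$. Its mean over $E$ is therefore at least its mean over the disc $|\zeta-a|<r$, which is $\log r^2-1$.

For $p(\zeta)=c\prod_{i=1}^m(\zeta-a_i)$, Jensen's inequality now gives
$$\int_E|p|^2\ \ge\ \pi r^2\,|c|^2\,r^{2m}e^{-m}\ \ge\ e^{-m}\int_{|\zeta|<r}|c\,\zeta^m|^2. \tag{4}$$
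Thus (4) holds for every polynomial $p=c\zeta^m+(\text{lower terms})$, the case $c=0$ being trivial.

For a bounded open set $U\subset\mathbb C^n$, let $a_j(z)$ be the area of the intersection of $U$ with the complex line through $z$ parallel to the $z_j$-axis. Replace each such slice by the centred disc of the same area:
$$S_jU=\{z:\ \pi|z_j|^2<a_j(z)\}.$$
This set is bounded. It is open because $a_j$ is lower semicontinuous by Fatou's lemma, and it has the same volume as $U$ by Fubini's theorem.

If a polynomial $P$ has degree $m$ in $z_j$, let $T_jP$ be the sum of its terms of degree $m$ in $z_j$. Applying (4) on each slice gives
$$\int_U|P|^2\ge e^{-m}\int_{S_jU}|T_jP|^2. \tag{5}$$

List the monomials of degree at most $\ell$ in increasing lexicographic order, and apply the Gram–Schmidt process in $L^2(K)$. We obtain orthogonal polynomials
$$P_\alpha=z^\alpha+(\text{lexicographically smaller terms}).$$
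The change of basis has determinant $1$, and $T_n\cdots T_1P_\alpha=z^\alpha$. Put $K^*=S_n\cdots S_1K$, so that $V(K^*)=V(K)$. Using (5) for $j=1,\dots,n$ in turn, we get
$$\det G_\ell=\prod_{|\alpha|\le\ell}\int_K|P_\alpha|^2\ \ge\ \prod_{|\alpha|\le\ell}e^{-|\alpha|}\int_{K^*}|z^\alpha|^2. \tag{6}$$

**Step 2: testing the monomials at two points.** Let $Y\subset\mathbb R^n$ be the open set of all vectors
$$y=(\log|w_1|^2,\dots,\log|w_n|^2),\qquad w\in K^*,\quad w_1\cdots w_n\ne0.$$
Write $\sigma(y)=y_1+\dots+y_n$. Polar coordinates give
$$V(K)=V(K^*)\le\pi^n\int_Ye^{\sigma(y)}\,dy. \tag{7}$$

Fix $y,y'\in Y$, coming from points $w,w'\in K^*$. The sub-mean value inequality on small balls in $K^*$ centred at $w$ and $w'$ gives a constant $c>0$, independent of $\alpha$, such that
$$\int_{K^*}|z^\alpha|^2\ge c\,\exp\max(\alpha\cdot y,\ \alpha\cdot y').$$
Insert this in (6):
$$\frac{1}{\ell N}\log\det G_\ell\ \ge\ \frac{\log c}{\ell}+\frac1N\sum_{|\alpha|\le\ell}\Big[\max\Big(\frac\alpha\ell\cdot y,\ \frac\alpha\ell\cdot y'\Big)-\frac{|\alpha|}{\ell}\Big].$$

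The last term is a Riemann sum for the uniform probability measure $\nu$ on the simplex $\{\theta\in[0,1]^n:\sigma(\theta)\le1\}$. Each coordinate $\theta_i$ has mean $1/(n+1)$ under $\nu$. Letting $\ell\to\infty$ and using $\max(a,b)=\frac12(a+b)+\frac12|a-b|$, we obtain
$$\Lambda(K)\ \ge\ \frac{\sigma(y)+\sigma(y')}{2}+\rho(y-y')-n,\qquad\text{where}\quad\rho(v)=\frac{n+1}{2}\int|\theta\cdot v|\,d\nu(\theta). \tag{8}$$
The function $\rho$ is a norm on $\mathbb R^n$, and it depends only on $n$.

Since $K^*$ is bounded, we can choose $y'\in Y$ with $\sigma(y')\ge\sup_Y\sigma-2$. Then (8) gives
$$\sigma(y)\le\Lambda(K)+n+1-\rho(y-y')\qquad\text{for all }y\in Y.$$
Substituting this in (7) proves the proposition, with
$$C_n=\pi^ne^{n+1}\int_{\mathbb R^n}e^{-\rho(v)}\,dv<\infty. \qquad ∎$$

## 4. Proof of Theorem 1

Together, the two propositions show that every $u$ as in Proposition 2 satisfies
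$$V(\{u<-t\})\le C_ne^{-2nt}\qquad\text{for all }t>0. \tag{9}$$
It remains to approximate $\varphi$ by smooth functions. We use two basic continuity properties of the Monge–Ampère operator.

**(a)** (Bedford–Taylor [3].) If psh functions $\psi_i$ decrease to a bounded psh function $\psi$, then $(dd^c\psi_i)^n\to(dd^c\psi)^n$ weakly. In particular, $\limsup_i\int_Q(dd^c\psi_i)^n\le\int_Q(dd^c\psi)^n$ for every compact set $Q$.

**(b)** (Cegrell [6].) If $\varphi_j\in\mathcal E_0(\Omega)$ decrease to $\varphi\in\mathcal F(\Omega)$, then $\int_\Omega(dd^c\varphi_j)^n\to\int_\Omega(dd^c\varphi)^n$.

For $a\in\Omega$, the map $z\mapsto(z-a)/\delta_\Omega$ sends $\Omega$ into $\mathbb D^n$. It preserves Monge–Ampère masses and divides volumes by $\delta_\Omega^{2n}$. So we may assume that $\Omega\subset\mathbb D^n$ and $\delta_\Omega=1$.

Fix $\mu'>\mu$ and $0<\eta<s/2$, and take $\varphi_j\in\mathcal E_0(\Omega)$ decreasing to $\varphi$. By (b), the mass of $\varphi_j$ is less than $(\mu')^n$ for all large $j$. Fix such a $j$. Since $\varphi_j$ tends to $0$ at the boundary, the closure $Q$ of $\{\varphi_j\le-\eta\}$ is a compact subset of $\Omega$.

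Choose an open set $D$ with $Q\subset D\Subset\Omega$. By convolution, there are smooth psh functions $\psi_i$ on $D$ decreasing to $\varphi_j$. Put
$$u=(\psi_i+\eta)/\mu'.$$
The set $\{u\le0\}$ is a closed subset of $Q$, so it is compact. By (a), $\int_Q(dd^cu)^n<1$ for large $i$. Hence (9), with $t=(s-2\eta)/\mu'$, gives
$$V(\{\psi_i<-s+\eta\})\le C_n\,e^{-2n(s-2\eta)/\mu'}.$$

As $i\to\infty$, these sets increase to $\{\varphi_j<-s+\eta\}$, since that set is contained in $Q\subset D$. As $j\to\infty$, the latter sets increase to $\{\varphi<-s+\eta\}$, which contains $\{\varphi\le-s\}$. Therefore
$$V(\{\varphi\le-s\})\le C_n\,e^{-2n(s-2\eta)/\mu'}.$$
Letting $\eta\to0$ and $\mu'\to\mu$ completes the proof. ∎

The integrability theorem of [1] follows at once, in a stronger form.

**Corollary 4.** *If $\varphi\in\mathcal F(\Omega)$ and $\int_\Omega(dd^c\varphi)^n\le\mu^n$ with $0\le\mu<n$, then*
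$$\int_\Omega e^{-2\varphi}\le\Big(\pi^n+C_n\frac{\mu}{n-\mu}\Big)\delta_\Omega^{2n}.$$

*Proof.* We have $V(\Omega)\le\pi^n\delta_\Omega^{2n}$ and
$$\int_\Omega e^{-2\varphi}=V(\Omega)+2\int_0^\infty e^{2s}\,V(\{\varphi\le-s\})\,ds .$$
For $\mu>0$, insert Theorem 1 and integrate. The case $\mu=0$ follows by letting $\mu\downarrow0$. ∎

Since $\frac{1}{n-\mu}\le\frac{n^{n-1}}{(n-\mu)^n}$, this contains [1, Theorem B], with $a_n=n^{n-1}C_n$.
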